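\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\HM}{\widecheck{HM}_{\bullet}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A Weighted Energy Proof of the Naturality of the Monopole Contact Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact structure on a closed three-manifold determines a class in monopole Floer homology. Echeverria proved, by a gluing argument, that strong symplectic cobordisms preserve this class.

We give a short proof based on an integration by parts with an exponential weight. For suitable perturbations, the contact invariant is represented by one critical point, and exactly one monopole on the cobordism starts at that point. The argument also gives naturality up to sign over the integers.
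\end{abstract}
\maketitle

\section{The Result and Some Consequences}

Monopole Floer homology assigns a group $\HM(Y,\fs)$ to a closed, connected, oriented three-manifold with a spin-c structure \cite{KM}. A positive cooriented contact structure $\xi$ on $Y$ determines a spin-c structure $\fs_\xi$ and a class $\mathbf c(\xi)\in\HM(-Y,\fs_\xi)$, its \textbf{contact invariant} \cite[Section 6]{KMOS}.

A symplectic cobordism $(W,\omega):(Y,\xi)\to(Y',\xi')$ is \textbf{strong} if $\omega$ is a symplectization of $\xi$ near the concave boundary $Y$ and of $\xi'$ near the convex boundary $Y'$. Read backwards, it is a cobordism $W^\dagger:-Y'\to-Y$ with a canonical spin-c structure $\fs_\omega$. We give a new proof that the induced map respects the contact invariants.

\begin{thm}[Echeverria {\cite[Theorem 1]{E}}]\label{main}
For every strong symplectic cobordism $(W,\omega):(Y,\xi)\to(Y',\xi')$ we have, with coefficients in $\mathbb F_2$,
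\[
\HM(W^\dagger,\fs_\omega)\,\mathbf c(\xi')=\mathbf c(\xi).
\]
\end{thm}

The proof in \cite{E} introduces a hybrid invariant and compares it with the left side by stretching a neck. It then compares it with the right side by extending the gluing theorem of Mrowka and Rollin \cite{MR}. That step needs uniform exponential decay, a pregluing map, uniformly bounded inverses and a contraction argument. We need neither the hybrid invariant nor these comparisons. From Floer theory we quote only the construction and invariance of the objects in the statement, in the form recalled in Sections 2 and 4.

Our approach is closest to the work of Taubes. The large perturbation, and the integration by parts that proves uniqueness on a closed symplectic manifold, come from \cite{T94}; Kronheimer and Mrowka adapted them to conical ends \cite{KM97}. Taubes also found the distinguished critical point on a contact manifold and related it to $\mathbf c(\xi)$ \cite{T1,T2,T5}; see also Roso \cite{R}. Thus parts a) and b) of Theorem \ref{unique} below are versions of known results, which we reprove. On a cylinder, our weight is the integrating factor in Taubes' differential inequality for $i\int\theta\wedge F$.

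For exact cobordisms, Hutchings and Taubes proved naturality in embedded contact homology by making monopoles converge to holomorphic curves \cite{HT}. An unpublished extension by Hutchings to strong cobordisms is reported in \cite{E}. What we add is a direct estimate on an arbitrary strong cobordism, together with a way to absorb the abstract perturbations into it. Reeb orbits and holomorphic curves play no role.

Over $\mathbb Z$ the contact invariant is defined up to sign (see \cite{ME}). Since the moduli spaces we compute are single points, we also obtain the following.

\begin{cor}\label{signs}
With integer coefficients and either homology orientation, $\HM(W^\dagger,\fs_\omega)\,\mathbf c(\xi')=\pm\mathbf c(\xi)$.
\end{cor}

The applications of Theorem \ref{main} include the vanishing of $\mathbf c(\xi)$ for overtwisted structures and its non-vanishing for strongly fillable ones. For these we refer to \cite[Section 1]{E}.

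\section{Outline of the Proof}

We first recall the definitions. The groups and cobordism maps can be computed with any metric and any \textbf{admissible} tame perturbation on the three-manifolds \cite[Sections 22--25]{KM}. Admissible means that the critical points in the blow-up are nondegenerate, that the spaces of trajectories are regular, and that there are no reducible critical points unless $c_1$ is torsion. The chain complex has a generator $e_{[\fb]}$ for each irreducible or boundary stable critical point. If $[\mathfrak a]$ is irreducible, the coefficient of $e_{[\fb]}$ in $\check\partial e_{[\mathfrak a]}$ counts isolated unparametrized trajectories from $[\mathfrak a]$ to $[\fb]$. Similarly, the chain map $\check m$ of $W^\dagger$ counts isolated points of $\mathcal M([\mathfrak a],W^\dagger_*,\fs_\omega,[\fb])$, where $W^\dagger_*$ is $W^\dagger$ with cylindrical ends attached.

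The contact invariant is defined on a manifold $Z^+\cong\R\times Y$ with one cylindrical end $\R^+\times-Y$ and one end which is the symplectic cone on $Y$. The cone carries a canonical configuration $(A_0,\psi_0)$, and there the curvature equation is perturbed by the fixed term that makes this configuration a solution. Let $\mathcal M(Z^+,[\fb])$ be the space of solutions that converge to $[\fb]$ on the cylinder and differ from $(A_0,\psi_0)$ by an element of $L^2_k$ on the cone, modulo gauge transformations $u$ with $1-u\in L^2_{k+1}$ on the cone. Here $k\ge5$. When these spaces are regular, their isolated points define a cycle representing $\mathbf c(\xi)$. The class is independent of the metric and admissible perturbation on $-Y$, and of the metric and perturbation on the compact region between the ends. This is the statement that $\mathbf c(\xi)$ is well defined \cite[Section 6]{KMOS}; see also \cite{Z,ME}.

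Theorem \ref{main} will follow from a computation of these moduli spaces. In it, the perturbation on a four-manifold may include a fixed, compactly supported self-dual two-form.

\begin{thm}\label{unique}
The metrics and perturbations can be chosen, admissibly on $-Y$ and $-Y'$, so that there are irreducible critical points $[\fc]$ on $-Y$ and $[\fc']$ on $-Y'$ with the following properties.

a) Every trajectory starting at $[\fc]$ or $[\fc']$ is constant.

b) The union $\bigcup_{[\fb]}\mathcal M(Z^+,[\fb])$ is one regular point, whose limit is $[\fc]$. The same holds for $Y'$ and $[\fc']$.

c) The union $\bigcup_{[\fb]}\mathcal M([\fc'],W^\dagger_*,\fs_\omega,[\fb])$ is one regular point, whose limit is $[\fc]$.
\end{thm}

The three parts have a single proof. Each four-manifold is symplectic, with $\omega=w\Omega$, where $\Omega$ has constant length and $w$ is a positive function decaying exponentially along the concave end. We integrate Taubes' identity against $w$. The boundary term at the concave end then vanishes, \emph{whatever the limit $[\fb]$ is}. In the absence of abstract perturbations, this shows at once that every solution is the canonical one (Section 5).

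The abstract perturbations will vanish near $\fc$ and $\fc'$ (Section 4). They therefore act only where the solution already has a definite amount of energy, and this energy absorbs them (Section 6).

\section{Setting Up the Equations}

Write $\xi=\ker\theta$, choose a complex structure $J$ on $\xi$ compatible with $d\theta$, and put $g_\theta=\theta^2+\frac12d\theta(\cdot,J\cdot)$. Then $|\theta|=1$ and $d\theta=2*\theta$. On $\R\times Y$ we use $\omega=\frac12d(e^{2s}\theta)$ and extend $J$ by sending $\partial_s$ to the Reeb field. We do the same for $Y'$. Since $W$ is strong, we may choose $\theta,\theta'$ so that the half-symplectizations in (c) below attach to $(W,\omega)$.

Throughout, $X$ is one of the following symplectic manifolds, with a smooth positive function $w$.
\begin{itemize}
\item[(a)] $X=\R\times Y$ or $\R\times Y'$, with $w=e^{2s}$.
\item[(b)] $X=\R\times Y$ or $\R\times Y'$, with $w=e^{2s}$ for $s\le0$ and $w=1$ for $s\ge1$.
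\item[(c)] $X=((-\infty,0]\times Y)\cup W\cup([0,\infty)\times Y')$, with $w=e^{2s}$ on both ends. We extend $J$ compatibly over $W$ and set $s=0$ there.
\end{itemize}
Define
\[
\Omega=w^{-1}\omega,\qquad g=\Omega(\cdot,J\cdot).
\]
On an end where $w=e^{2s}$ we have $g=ds^2+g_\theta$ and $\Omega=(d\theta)^+$. The positive end in (b) is a cone. Thus (b) is $Z^+$ and (c) is $W^\dagger_*$. Floer time on $-Y$ runs in the direction of \emph{decreasing} $s$. We write $Y_s$ for the slice at $s$.

The canonical spin-c structure has $S^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $S^-=\Lambda^{0,1}$. The section $\psi_0=1$ satisfies
\[
\rho(\eta)\psi_0=\sqrt2\,\eta^{0,1}\ \text{ for one-forms }\eta,\qquad \rho(\Omega)\psi_0=-2i\psi_0,\qquad(\psi_0\psi_0^*)_0=\tfrac i4\rho(\Omega).
\]
Since $a\mapsto\rho(a)\psi_0$ is an isomorphism $iT^*X\to S^-$, there is a unique spin-c connection $A_0$ with $D_{A_0}\psi_0=0$. The metric has bounded geometry, and $\nabla_{A_0}\psi_0$ and $F_{A_0^t}$ are bounded with all their derivatives. The forms $ds$ and $d\log w$ are bounded too.

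On a cylinder, $A_0$ is translation invariant. Its $ds$ component is a multiple of the imaginary part of $\langle D\psi_0,\psi_0\rangle$, where $D$ is the three-dimensional Dirac operator. That in turn is a multiple of $d^*\theta=0$. Hence $A_0$ is pulled back from a connection $B_0$ on $Y$. We set $\fc=(B_0,\psi_0)$, and define $\fc'$ in the same way.

For a configuration $(A,\psi)$ write
\[
A=A_0+a,\qquad F=da,\qquad\psi=\alpha\psi_0+\beta\ \text{ with }\beta\perp\psi_0,\qquad d_a\alpha=d\alpha+a\alpha.
\]
Given $r\ge1$, we study the equations
\begin{equation}\label{SW}
\rho(F^+)=r(\psi\psi^*-\psi_0\psi_0^*)_0+p^F,\qquad D_A\psi=r^{-1}p^D,
\end{equation}
where $p=(p^F,p^D)$ will come from the abstract perturbations.

As in the appendix of \cite{E}, the parameter $r$ is a change of scale. For $p=0$, \eqref{SW} are the Seiberg--Witten equations of the metric $rg$, perturbed by the fixed term that makes $(A_0,\psi_0)$ a solution. On the cone, $t=\sqrt r\,e^s$ gives $rg=dt^2+t^2g_\theta$ and $r\omega=\frac12d(t^2\theta)$. So there we have exactly the equations defining $\mathbf c(\xi)$. \emph{Floer theory will use the metric $rg$, but all norms and gradients below refer to $g$.}

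Let $\mathcal L$ be the Chern--Simons--Dirac functional of $(-Y,rg_\theta)$. For a closed imaginary two-form $\eta$ put
\[
\ell_\eta(B_0+b,\psi)=\frac12\int_{-Y}b\wedge\eta .
\]
Adding $\ell_\eta$ to $\mathcal L$ replaces $F_{A^t}$ by $F_{A^t}-\eta$ in the flow equations. On a cylinder, \eqref{SW} with $p=0$ is therefore the downward gradient flow of
\[
\mathcal L+\ell_\varpi,\qquad\varpi=F_{B_0^t}-\tfrac{ir}2\,d\theta .
\]
Adding a further function $f$ gives \eqref{SW} with $p=\grad f$ on each slice, under bundle identifications independent of $r$, which we treat as isometries. Indeed, passing from $g$ to $rg$ multiplies time by $r^{1/2}$, and multiplies the $L^2$ inner products on one-forms and spinors on $Y$ by $r^{1/2}$ and $r^{3/2}$ respectively. This accounts for the factor $r^{-1}$ in \eqref{SW}.

\section{Transversality and Perturbations}

\subsection{The canonical solution}

\begin{lem}\label{linear}
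For large $r$, the gauge-fixed linearization of \eqref{SW} with $p=0$ at $(A_0,\psi_0)$ is an isomorphism $L^2_k\to L^2_{k-1}$. In particular $\fc$ and $\fc'$ are nondegenerate.
\end{lem}

\begin{proof}
On a variation $(a,r^{-1/2}\phi)$ the three components of the operator are, up to constant factors,
\[
\rho(d^+a)-\sqrt r(\psi_0\phi^*+\phi\psi_0^*)_0,\qquad -d^*a+i\sqrt r\operatorname{Re}\langle i\psi_0,\phi\rangle,\qquad D_{A_0}\phi+\sqrt r\rho(a)\psi_0 .
\]
Subtract the second from the first and apply the result to $\psi_0$. This identifies $i\mathfrak{su}(S^+)\oplus i\R$ with $S^+$ and gives $(\rho(d^+a)+d^*a)\psi_0-\sqrt r\phi$. The first term differs from $D_{A_0}(\rho(a)\psi_0)$ by a bounded term of order zero. In the variables $(\phi,\rho(a)\psi_0)\in S^+\oplus S^-$ the operator is thus
\[
D_{A_0}+\sqrt r\,\Gamma+T,
\]
where $\Gamma=\mp1$ on $S^\pm$ and $T$ is a bounded bundle map independent of $r$.

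The operator $D_{A_0}$ is self-adjoint with domain $L^2_1$ and anticommutes with $\Gamma$, so $(D_{A_0}+\sqrt r\,\Gamma)^2=D_{A_0}^2+r$. Our operator is therefore an isomorphism $L^2_1\to L^2$ once $\sqrt r>\sup|T|$. Elliptic regularity gives the claim for all $k$. In case (a) the operator has the form $d/ds+H$, with $H$ the extended Hessian, and invertibility forces $\ker H=0$.
\end{proof}

\subsection{Choosing the perturbations}

A \textbf{cylinder function} \cite[Section 11.1]{KM} is the composite of a map $\Pi$ from the configuration space to $\R^n\times\mathbb T\times\mathbb C^m$ with a smooth, compactly supported, circle-invariant function. The real components of $\Pi$ are functions $\ell_\eta$ with $\eta$ exact. The middle component is the harmonic part of $b$, in the torus $\mathbb T=H^1(Y;i\R)/H^1(Y;2\pi i\mathbb Z)$. The complex components are pairings of $\psi$, in Coulomb gauge, with smooth spinors. Such maps $\Pi$ are continuous in the $L^2$ topology. We use the following facts from \cite{KM}.
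\begin{itemize}
\item[(P1)] Cylinder functions are tame and separate gauge orbits. Any countable collection of them, with sufficiently large weights, spans a weighted $\ell^1$ space $\mathcal P$ of tame perturbations, on which $\|\grad f\|_{L^2}\le C\|f\|_{\mathcal P}(1+\|\psi\|_{L^2})$ (Sections 11.1, 11.2 and Theorem 11.6.1). We always take the collection to be dense. A function $\ell_\eta$ with $\eta$ exact is gauge invariant with constant smooth gradient, and may be adjoined to it.
\item[(P2)] The space of pairs consisting of $f\in\mathcal P$ and a critical orbit of $\mathcal L+f$, before blowing up, is proper over $\mathcal P$ (Section 11.6).
\item[(P3)] For a residual set of $f\in\mathcal P$, all critical points in the blow-up are nondegenerate (Theorem 12.1.2).
\item[(P4)] If they are nondegenerate, an arbitrarily small further perturbation makes all spaces of trajectories regular. It creates no critical points, and vanishes on a neighborhood of the existing ones which is the preimage of an open set under a map $\Pi$ (Theorem 15.1.1 and its proof).
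\end{itemize}

\begin{defn}
A \textbf{neighborhood} of $\fc$ is a gauge-invariant, $L^2$-open set $U$ of configurations containing $\fc$. A function $f$ has \textbf{type $(U,m)$} if $\grad f=0$ on $U$ and $\|\grad f\|_{L^2}\le m(1+\|\psi\|_{L^2})$ everywhere.
\end{defn}

If $c_1(\fs_\xi)$ is not torsion, then $\ell_\varpi$ is not gauge invariant, and we must correct it. Let $h$ be the harmonic part of $F_{B_0^t}$, so that $\varpi-h$ is exact. The function $\ell_h$ is linear in the harmonic part of $b$. Choose a smooth function on $\mathbb T$ that agrees with $\ell_h$ near $0$. Choose also a complex component $z$ of a map $\Pi$ with $z(\fc)\ne0$, and a bump function of $|z|$ equal to $1$ near $|z(\fc)|$ and to $0$ near $0$. Let $f_0$ be the product of these two functions.

Then $f_0$ is a cylinder function vanishing near the reducibles, and $f_0-\ell_h$ has type $(U_0,m_0)$ for some $U_0$ and $m_0$. \emph{None of $f_0,U_0,m_0$ depends on $r$.}

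\begin{lem}\label{generic}
Fix a large $r$, and assign a number $\epsilon(U)>0$ to each neighborhood $U$ of $\fc$. There are neighborhoods $U_1,U_2$ and functions $f_i$ of type $(U_i,\epsilon(U_i))$, $i=1,2$, such that
\begin{equation}\label{pert}
\ell_{\varpi-h}+f_0+f_1+f_2=\ell_\varpi+(f_0-\ell_h)+f_1+f_2
\end{equation}
is an admissible perturbation.
\end{lem}

\begin{proof}
Put $\mathcal L_0=\mathcal L+\ell_{\varpi-h}+f_0$. By Lemma \ref{linear}, $[\fc]$ is a nondegenerate critical point of $\mathcal L_0$. By (P2) the other critical orbits form a compact set $K$. A reducible in $K$ has exact curvature $\varpi-h$, so there are none unless $c_1$ is torsion.

By (P1) and compactness, a finite product of cylinder functions gives a cylinder function $\chi$ equal to $1$ on a neighborhood $U_1$ of $\fc$ and to $0$ on an open set $O\supset K$. If $c_1$ is not torsion, we take $O$ to contain no reducibles. We include a bump function of $\ell_{\varpi-h}$ among the factors, so that $\chi\ell_{\varpi-h}$ is also a cylinder function. By the freedom in (P1), we may assume that multiplication by $1-\chi$ is bounded from one space $\mathcal P'$ to another space $\mathcal P$, both containing $\ell_{\varpi-h}$ and $f_0$.

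Use (P3) to choose a small $f\in\mathcal P'$ for which $\mathcal L_0+f$ has nondegenerate critical points, and set $f_1=(1-\chi)f$. If $f$ is small enough, then $f_1$ has the required type, and by (P2) all critical points of $\mathcal L_0+f_1$ lie in $U_1\cup O$. The only one in $U_1$ is $[\fc]$. Those over $O$ are nondegenerate because $f_1=f$ there. Now (P4) provides $U_2$ and $f_2$.
\end{proof}

We make the same construction on $Y'$, with the same $r$ and $m_0$. To pass to $X$, fix a cutoff function $\zeta(s)$ with values in $[0,1]$. In case (a) take $\zeta=1$. In cases (b) and (c), let $\zeta=1$ on the part of the cylindrical ends where $|s|\ge3$, and let $\zeta=0$ for $|s|\le2$ and on the cone. Our equations are \eqref{SW} with
\begin{equation}\label{p}
p=p_0+p_1+p_2,\qquad p_0=\zeta\grad(f_0-\ell_h),\qquad p_i=\zeta\grad f_i\quad(i=1,2).
\end{equation}
Far along a cylindrical end these are the flow equations for \eqref{pert}. Elsewhere the perturbation is a cutoff of \eqref{pert} plus a fixed self-dual form, and on the cone it is the standard one. So these data are of the kind described in Section 2. Since $p$ vanishes near $\fc$ and $\fc'$, Lemma \ref{linear} shows that $(A_0,\psi_0)$ is a regular isolated solution.

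\section{Weighting the Energy}

Fix $M=m_0+2$. We isolate the properties of solutions that the estimates use.

\begin{defn}
An \textbf{$r$-solution} is an $L^2_{k,loc}$ solution $(A,\psi)$ of \eqref{SW} on $X$, for some $p$, such that:
\begin{itemize}
\item $\|p\|_{L^2(Y_s)}\le M(1+\|\psi\|_{L^2(Y_s)})$, and $p$ vanishes where $\zeta=0$ and for all sufficiently large $s$;
\item $\psi$, $\nabla_A\psi$ and $F$ are bounded, and $|\alpha|\to1$ uniformly as $s\to+\infty$;
\item in case (b), $(a,\psi-\psi_0)\in L^2_k$ on the cone.
\end{itemize}
\end{defn}

The bounds in the second condition may depend on the solution. If $\epsilon\le1$ in Lemma \ref{generic}, every element of a moduli space in Theorem \ref{unique} is an $r$-solution, by its convergence on the ends. These elements are irreducible, so nothing is lost by working outside the blow-up.

From now on $C$ denotes a constant depending only on $M$ and the geometry of Section 3, and $r$ is larger than such a constant. Put $\mu=1-|\alpha|^2+|\beta|^2$ and
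\begin{align*}
V&=\mu^2+4|\alpha|^2|\beta|^2=(1-|\alpha|^2)^2+2(1+|\alpha|^2)|\beta|^2+|\beta|^4,\\
\E&=|d_a\alpha|^2+|\nabla_A\beta|^2+\tfrac r2V .
\end{align*}
The curvature equation reads
\begin{equation}\label{matrix}
\rho(F^+)=r\begin{pmatrix}-\mu/2&\alpha\beta^*\\ \bar\alpha\beta&\mu/2\end{pmatrix}+p^F,\qquad\text{so}\qquad|F^+|\le C\big(r\sqrt V+|p|\big).
\end{equation}
We also use the real one-forms $j=\operatorname{Im}(\bar\alpha\,d_a\alpha)$ and $\nu=j+ia$. Differentiation gives
\begin{equation}\label{nu}
d\nu=dj+iF=i\,d_a\alpha\wedge\overline{d_a\alpha}+(1-|\alpha|^2)\,iF .
\end{equation}
This is the gauge-invariant vorticity of Ginzburg--Landau theory \cite{SS}.

\begin{thm}\label{energy}
Every $r$-solution satisfies
\[
\int_Xw\,\E\le\frac Cr\int_Xw\,|p|^2<\infty .
\]
\end{thm}

\begin{proof}
\emph{The pointwise identity.} Write $P\simeq Q$ if $P-Q=*d\tau+\varepsilon$ for a three-form $\tau$ and a function $\varepsilon$ with
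\[
|\tau|\le Cr^{-1/2}\E,\qquad|\varepsilon|\le C\big(r^{-1/2}\E+|p|\sqrt V+r^{-2}|p|^2\big).
\]
We will repeatedly use that $|\beta|\,(|\beta|+|d_a\alpha|+|\nabla_A\beta|)\le Cr^{-1/2}\E$.

Let $u=D_A(\alpha\psi_0)=\rho(d_a\alpha)\psi_0$, so that $|u|^2=2|\bar\partial_a\alpha|^2$. We have the algebraic identities
\[
*(i\,d_a\alpha\wedge\overline{d_a\alpha}\wedge\Omega)=|\partial_a\alpha|^2-|\bar\partial_a\alpha|^2,\qquad *(iF\wedge\Omega)=-\langle\rho(F^+)\psi_0,\psi_0\rangle .
\]
Together with \eqref{matrix} and \eqref{nu} they give
\[
*(d\nu\wedge\Omega)\simeq|d_a\alpha|^2-|u|^2+\tfrac r2\mu(1-|\alpha|^2).
\]
The Dirac equation $u+D_A\beta=r^{-1}p^D$ gives
\[
-|u|^2\simeq2\operatorname{Re}\langle u,D_A\beta\rangle+|D_A\beta|^2 .
\]
Next, $D_Au=(d_a^*d_a\alpha)\psi_0+\alpha\rho(F^+)\psi_0+O(|d_a\alpha|)$, and the first term is orthogonal to $\beta$. Hence
\[
2\operatorname{Re}\langle u,D_A\beta\rangle\simeq2\operatorname{Re}\langle D_Au,\beta\rangle\simeq2r|\alpha|^2|\beta|^2 .
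\]
Finally, the Weitzenb\"ock formula $D_A^2=\nabla_A^*\nabla_A+\rho(F^+)+O(1)$ on $S^+$ gives
\[
|D_A\beta|^2\simeq|\nabla_A\beta|^2+\tfrac r2\mu|\beta|^2 .
\]
Combining the last four displays, we find $*(d\nu\wedge\Omega)\simeq\E$.

Now multiply by $w$. The form $w\Omega=\omega$ is closed, and $w\,d\tau=d(w\tau)+O(w|\tau|)$. Also $C|p|\sqrt V\le\frac14\E+2C^2r^{-1}|p|^2$. For large $r$ we obtain
\begin{equation}\label{pointwise}
\tfrac12w\,\E\vol\le d(\nu\wedge\omega+w\tau)+Cr^{-1}w|p|^2\vol .
\end{equation}

\emph{The boundary terms.} Set
\[
I(s)=\int_{Y_s}(\nu\wedge\omega+w\tau),\qquad E(s_1)=\int_{\{s\le s_1\}}w\,\E .
\]
On the negative end, Stokes' theorem gives $\int_{Y_s}\nu\wedge\omega=\frac12e^{2s}\int_{Y_s}d\nu\wedge\theta$. Since $d\nu$ and $\tau$ are bounded, $I(s)\to0$ as $s\to-\infty$.

For large positive $s$ we have $|\alpha|\ge\frac12$ on $Y_s$, and there
\[
\nu=d\arg\alpha+(1-|\alpha|^{-2})\,j .
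\]
The closed form $d\arg\alpha$ contributes nothing to $I(s)$, because $\omega$ is exact on $Y_s$. The other term has norm at most $2\sqrt V|d_a\alpha|\le Cr^{-1/2}\E$. As $|ds|$ is bounded, it follows that $|I(s)|\le Cr^{-1/2}E'(s)$.

Integrate \eqref{pointwise}. If $r$ is large, then for all sufficiently large $s$
\[
E(s)\le\tfrac13E'(s)+R,\qquad R=\frac Cr\int_Xw|p|^2 .
\]
Here $R$ is finite, since $\|p\|_{L^2(Y_s)}$ is bounded and vanishes for large $s$. If $E-R$ were positive at one such $s$, it would grow at least like $e^{3s}$ from then on. But $E(s)=O(e^{2s})$, because $\E$ is bounded on cylindrical ends and integrable on the cone. Hence $E\le R$.
\end{proof}

\section{Absorbing the Perturbations}

\subsection{A crude curvature bound}

When $\zeta(s)\neq0$, let $N_s$ be the cylinder of length $2$ centered at $Y_s$. On it the metric is a product and $w=e^{2s}$.

\begin{lem}\label{crude}
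Every $r$-solution satisfies $\|F\|_{L^2(N_{s_0})}\le Cr$ whenever $\zeta(s_0)\ne0$.
\end{lem}

\begin{proof}
We first bound $F^+$. Let $n$ be an integer, with $n\le0$ in case (b). Let $\chi(s)$ be a translate of a fixed bump function, equal to $1$ on $[n-1,n]$. Pair the Weitzenb\"ock formula for $\psi$ with $\chi^4\psi$, and use
\[
\langle\rho(F^+)\psi,\psi\rangle\ge\tfrac r2(|\psi|^4-|\psi|^2)-C|p||\psi|^2 .
\]
After absorbing the terms containing $\nabla_A\psi$ and dividing by $r$, we get
\[
\int\chi^4|\psi|^4\le C\int\chi^2|\psi|^2+Cr^{-2}\int\chi^4|p|^2\le C+C\int\chi^2|\psi|^2 .
\]
By Cauchy--Schwarz the left side is at most $C$. So on $\{n-1\le s\le n\}$ we have $\int|p|^2\le C$, and $\int|F^+|^2\le Cr^2$ by \eqref{matrix}. In case (b), Theorem \ref{energy} covers the rest of $X$:
\[
\int_{\{s\ge0\}}|F^+|^2\le Cr\int_Xw\,\E\le C\int_Xw|p|^2\le C .
\]

Now we bound all of $F$. The integral $\int_{Y_s}a\wedge da$ depends only on the coexact part of $a|_{Y_s}$. On cylindrical slices its absolute value is therefore at most $C_0\int_{Y_s}|F|^2$, for a fixed $C_0$. Let $\sigma=s$ in cases (a) and (c), let $\sigma=\min(s,0)$ in case (b), and put $v=\exp(-|\sigma-s_0|/2C_0)$. Since $F\wedge F=(|F^-|^2-|F^+|^2)\vol$, we have
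\[
\int_Xv|F|^2=2\int_Xv|F^+|^2-\int_Xdv\wedge a\wedge da\le Cr^2+\frac12\int_Xv|F|^2 .
\]
The integrals are finite and there are no terms at infinity, because $F$ is bounded on cylindrical ends and $a\in L^2_1$ on the cone. The lemma follows.
\end{proof}

\subsection{The energy gap}

For a neighborhood $U$ of $\fc$, let $\gamma_r(U)\in[0,\infty]$ be the infimum of
\[
r\int_{N_s}\E
\]
over all $r$-solutions and all slices $Y_s=\{s\}\times Y$ with $\zeta(s)\ne0$ on which the solution lies outside $U$. We make the same definition for $\fc'$.

\begin{lem}\label{gap}
For each $U$ we have $\gamma_r(U)>0$, and $\gamma_r(U)\to\infty$ as $r\to\infty$.
\end{lem}

\begin{proof}
Suppose either claim fails. After translation we obtain restrictions of $r_n$-solutions to $N=[-1,1]\times Y$, with central slices outside $U$, such that
\[
\int_N\E\to0\qquad\text{and}\qquad r_n\int_N\E\ \text{ is bounded}.
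\]
Along this sequence $r_n\sqrt V$ is bounded in $L^2$. Hence $\psi$ is bounded in $L^4$, $p$ is bounded in $L^2$, and by \eqref{matrix} so is $F^+$. By Lemma \ref{crude}, $(1-|\alpha|^2)F$ is bounded in $L^1$. Thus $j$ and, by \eqref{nu}, $d\nu$ are bounded in $L^1$. Since $L^2_4\subset C^1$, the form $iF=d\nu-dj$ is bounded in $L^2_{-4}$.

Let $N'=[-\frac12,\frac12]\times Y$. The interior estimate for the elliptic system $dF=0$, $d^*F=2d^*F^+$ is
\[
\|F\|_{L^2(N')}\le C\big(\|F^+\|_{L^2(N)}+\|F\|_{L^2_{-4}(N)}\big),
\]
so $F$ is bounded in $L^2(N')$. Put $a$ in Coulomb--Neumann gauge on $N'$, with harmonic part in a fixed fundamental domain. Then $a$ is bounded in $L^2_1\subset L^4$, and consequently $\alpha$ and $\beta$ are bounded in $L^2_1$.

A subsequence converges weakly in $L^2_1(N')$. Its limit has $\beta=0$, $|\alpha|=1$ and $d_a\alpha=0$. The limiting form $a=-\alpha^{-1}d\alpha$ is closed and coclosed, so in the interior the limit is a smooth gauge transform of $(A_0,\psi_0)$. Restriction $L^2_1(N')\to L^2(Y_0)$ is compact. The central slices therefore eventually lie in $U$, a contradiction.
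\end{proof}

\subsection{Uniqueness and naturality}

\begin{proof}[Proof of Theorem \ref{unique}]
Use the equations \eqref{SW}, \eqref{p}, and write $m_i=\epsilon(U_i)\le1$ for $i=1,2$. Take an element of one of the moduli spaces in the statement, and let $E=\int_Xw\,\E$.

If $p_i\ne0$ on $Y_s$, then the solution lies outside $U_i$ there, so $1\le r\gamma_r(U_i)^{-1}\int_{N_s}\E$. Since $|\psi|^2\le2+V$, on such a slice
\[
\frac1r\int_{Y_s}|p_i|^2\le\frac{Cm_i^2}r\Big(1+\int_{Y_s}V\Big)\le Cm_i^2\Big(\frac1{\gamma_r(U_i)}\int_{N_s}\E+\frac1{r^2}\int_{Y_s}\E\Big).
\]
Multiply by $e^{2s}$ and integrate over these $s$. The weight varies by a bounded factor on each $N_s$, so Theorem \ref{energy} yields
\begin{equation}\label{absorb}
E\le C_1\Big(\frac1{r^2}+\sum_i\frac{m_i^2}{\gamma_r(U_i)}\Big)E .
\end{equation}
The sum has at most six terms, three for each of $Y$ and $Y'$. The constant $C_1$ is independent of $r$ and of the choices in Lemma \ref{generic}.

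We now make those choices. As $U_0$ and $m_0$ are independent of $r$, Lemma \ref{gap} lets us fix $r$ so large that $r^{-2}$ and the terms with $i=0$ are each at most $1/(8C_1)$. Then we apply Lemma \ref{generic} with
\[
\epsilon(U)^2=\min\{1,\gamma_r(U)/(8C_1)\},
\]
which is positive by Lemma \ref{gap}. Now \eqref{absorb} gives $E\le\frac78E$. Since $E$ is finite, $E=0$.

Thus $\beta=0$, $|\alpha|=1$ and $a=-\alpha^{-1}d\alpha$. In other words, the solution is the transform of $(A_0,\psi_0)$ by the gauge transformation $\alpha$. In case (b) this transformation is allowed, since $1-\alpha$ and $d\alpha=-a\alpha$ are in $L^2_k$ on the cone. Regularity is Lemma \ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{signs}]
By part b) of Theorem \ref{unique}, the cycles $e_{[\fc]}$ and $e_{[\fc']}$ represent $\mathbf c(\xi)$ and $\mathbf c(\xi')$. By part c), the count of solutions on $W^\dagger_*$ starting at $[\fc']$ is $e_{[\fc]}$.

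Our perturbation on $W^\dagger_*$ contains a compactly supported two-form, and moduli spaces with other incoming limits need not be regular. The usual chain homotopy deals with both points. Keeping the ends fixed, join our perturbation to a regular one as in \cite[Section 24]{KM}, with chain map $\check m$. The two-form does not enter the linearization, and contributes only a bounded term to the energy estimates.

The moduli spaces with incoming limit $[\fc']$ are regular at both ends of the path, so their parametrized versions are regular for a generic path \cite[Section 24.4]{KM}. By part a), they can break only along the outgoing end. No other incoming limit therefore occurs in their compactifications. Counting the ends of the one-dimensional spaces, as in \cite[Section 25.3]{KM}, gives
\[
\check m\,e_{[\fc']}+e_{[\fc]}=\check\partial x,
\]
where $x$ counts the zero-dimensional parametrized spaces. This proves Theorem \ref{main}. Over $\mathbb Z$, each of the single regular points in b) and c) counts as $\pm1$, and the same argument proves Corollary \ref{signs}.
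\end{proof}

\end{document}
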